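\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The smallest hyperbolic 6-manifolds by hand]{Colourings, invariant lattices, and the smallest hyperbolic 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof, using no computer calculation, is given of the theorem of Everitt, Ratcliffe and Tschantz on hyperbolic $6$-manifolds of least volume. It yields two orientable and eight nonorientable arithmetic manifolds with Euler characteristic $-1$, no two of them isometric.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

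Right-angled polytopes have been a source of hyperbolic manifolds since the work of L\"obell \cite{Lobell} in 1931. They are particularly useful for the manifold version of Siegel's problem, which asks how small the volume of an orientable hyperbolic $n$-manifold can be. Our hyperbolic manifolds are complete and have curvature $-1$.

The answer is classical for $n=2$. It is due to Gabai, Meyerhoff and Milley \cite{GMM} for $n=3$, and to Ratcliffe and Tschantz \cite{RT} for $n=4$. For a hyperbolic $6$-manifold $M$ of finite volume, the Gauss--Bonnet theorem \cite[Theorem 11.3.4]{Ratcliffe} reads
\begin{equation}\label{eq:GB}
\mathrm{vol}(M)=-\frac{8\pi^3}{15}\,\chi(M),
\end{equation}
so an example with $\chi=-1$ settles the question. Everitt, Ratcliffe and Tschantz announced nonorientable examples in \cite{ERT05}. In \cite{ERT} they proved that there are at least two orientable and at least seven nonorientable ones, all noncompact and arithmetic.

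Their proof relies on a computer to verify the gluings of eight copies of a right-angled polytope $P$, and again to find the homology groups that separate the nine manifolds. An algebraic alternative to the first calculation is given in \cite[\S8]{ERT}. It applies to five of the nine gluings, and for each it needs $36$ tests of linear independence and two $21\times21$ matrices. Everitt and Howlett \cite{EH} had reached $\chi=-2$ by an algebraic construction.

In this paper the whole theorem is proved by hand, with eight in place of seven (Theorem \ref{thm:main}). There are three simplifications. First, we label the sides of $P$ by elements and subsets of $\Z/8$. The gluing data then become two short formulas, each checked in about half a page. Second, we locate torsion through fixed points in $P$, and this disposes of the extension by $\Z/8$ in a few lines. Third, we show that each of our groups preserves only one copy of the lattice $\Z^{6,1}$. An isometry between two of the manifolds must therefore come from a symmetry of $P$, and no homology is needed.

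The plan of extending a subgroup of index $64$ in the reflection group of $P$ by an element of order $8$ comes from \cite{ERT05,ERT}, and a similar extension occurs in \cite{EH}. The two formulas were found by decoding gluings listed in \cite{ERT}, as explained in \S\ref{section:6}, but no result of that paper is used. The method of colourings goes back to Vesnin \cite{Vesnin} and to Davis and Januszkiewicz \cite{DJ}. For symmetries of colourings, see \cite{KS} and \cite[\S2]{FKS}.

The polytope and its labelling are described in \S\ref{section:2}. In \S\ref{section:3} we pass from colourings to manifolds, and in \S\ref{section:4} we supply the colourings. The manifolds are told apart in \S\ref{section:5}, and \S\ref{section:6} contains some closing remarks.

\section{The Polytope and a Symmetry of Order Eight}\label{section:2}

Give $L=\Z^7$ the form $\ip xy=x_1y_1+\cdots+x_6y_6-x_7y_7$, and let $H^6$ be the upper sheet of the hyperboloid $\ip xx=-1$ in $\R^7$. The automorphisms of $L$ that preserve $H^6$ form the arithmetic group $\Gamma^6=PO_{6,1}\Z$.

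We need the following standard facts. By Vinberg \cite{Vinberg}, $\Gamma^6$ is the reflection group of a noncompact Coxeter simplex of finite volume with outward normals
$$e_{i+1}-e_i\quad(1\le i\le5),\qquad e_1+e_2+e_3+e_7,\qquad -e_6.$$
The first six reflections generate a Weyl group $\Sigma$ of type $E_6$, which fixes $\kappa=(1,1,1,1,1,1,3)$. The images of the simplex under $\Sigma$ fill a right-angled polytope $P$, see \cite{PV}. Thus $\Gamma^6=W\rtimes\Sigma$, where $W$ is the reflection group of $P$. We identify the sides of $P$ with their outward unit normals. These are the $27$ images of $-e_6$ under $\Sigma$, namely
$$a_i=-e_i,\qquad b_{ij}=e_i+e_j+e_7,\qquad g_i=e_1+\cdots+e_6-e_i+2e_7,$$
with $1\le i,j\le6$ and $i\ne j$. They span $L$. The reflection in a side $x$ is $r_xv=v-2\ip vxx$.

Two distinct sides have inner product $0$ or $-1$. In the first case we call them \emph{adjacent}, and in the second case they are disjoint in $H^6$. A \emph{clique} is a set of pairwise adjacent sides. The cliques correspond to the sets of mutually skew lines on a cubic surface. Classically, there are $27,216,720,1080,648,72$ of sizes $1,\dots,6$, and no larger ones \cite{Coxeter}. The Euler characteristic of a right-angled Coxeter group is the sum of $(-1/2)^{|F|}$ over all cliques $F$ \cite{Chiswell}, so
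\begin{equation}\label{eq:chi}
\chi(W)=1-\frac{27}2+\frac{216}4-\frac{720}8+\frac{1080}{16}-\frac{648}{32}+\frac{72}{64}=-\frac18.
\end{equation}

We also note that
\begin{equation}\label{eq:triangle}
x+y+z=\kappa\quad\text{whenever the sides $x,y,z$ are pairwise nonadjacent.}
\end{equation}
Indeed, every side has inner product $-1$ with $\kappa$, so $x+y+z-\kappa$ has norm $0$ and is orthogonal to the time-like vector $\kappa$.

We now relabel the sides. Put $o=a_6$. The ten sides not adjacent to $o$ form the five pairs $\{b_{i6},g_i\}$, $i\le5$, and two of them are adjacent exactly when they lie in different pairs. Each of the remaining sixteen sides is adjacent to one member of every pair. If we record the $k\le5$ for which this member is $g_k$, then $a_i$, $b_{ij}$ and $g_6$ give $\{i\}$, the complement of $\{i,j\}$, and $\{1,\dots,5\}$. So the sixteen sides correspond to the odd subsets of $\{1,\dots,5\}$. Two of them are adjacent exactly when their subsets differ in two places.

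Call the first four pairs $\{c_j,c_{j+4}\}$, with $j\in\Z/8$, and call the last pair $\{d_0,d_1\}$. Each of the sixteen sides is determined by the set of $j$ for which it is adjacent to $c_j$. The sets that occur are those containing one element of each pair $\{j,j+4\}$, and these are
$$p_j=j+\{0,1,2,3\},\qquad q_j=j+\{0,1,3,6\}\qquad(j\in\Z/8).$$
We use the same names for the sides. For reference, $q_0,\dots,q_7$ are
$$0136,\quad1247,\quad0235,\quad1346,\quad2457,\quad0356,\quad1467,\quad0257.$$
Two of these sixteen sides are adjacent when they share two or three elements, and they are adjacent to the same $d_k$ when they share an even number. Choose $d_0$ to be adjacent to $p_0$. The adjacent pairs of distinct sides are then exactly those in Table \ref{table:1}.

\begin{table}[ht]
$$\begin{array}{ll@{\qquad\qquad}ll}
c_i,\ c_j & j-i\ne4 & p_i,\ p_j & j-i=\pm1,\pm2\\
c_i,\ p_j & i\in p_j & q_i,\ q_j & j-i=\pm2,\pm3\\
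c_i,\ q_j & i\in q_j & p_i,\ q_j & j-i\ne4,6\\[4pt]
d_k,\ c_j & \text{always} & o,\ p_j & \text{always}\\
d_k,\ p_j & j-k\text{ even} & o,\ q_j & \text{always}\\
d_k,\ q_j & j-k\text{ odd} & &
\end{array}$$
\caption{Adjacency of the sides of $P$. Here $i,j\in\Z/8$ and $k\in\Z/2$.}
\label{table:1}
\end{table}

\begin{lemma}\label{lemma:T}
There is an element $T\in\Sigma$ of order $8$ that fixes $o$ and adds $1$ to the subscript of every other side. Its determinant is $-1$.
\end{lemma}

\begin{proof}
This permutation of the sides preserves Table \ref{table:1}, hence all inner products, and so it is induced by an automorphism $T$ of $L$. By \eqref{eq:triangle}, $T$ fixes $\kappa$. Thus $T$ is an element of $\Gamma^6$ that preserves $P$, and so $T\in\Sigma$.

The vectors $\kappa$ and $o$ span a nondegenerate plane on which $T$ is the identity. Its orthogonal complement has the orthogonal basis $c_j-c_{j+4}$ $(0\le j\le3)$, $d_0-d_1$. On the first four vectors $T$ acts as a $4$-cycle with one change of sign, which has determinant $1$. It negates the last vector.
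\end{proof}

\section{The Construction of the Manifolds}\label{section:3}

Let $V$ be the vector space over $\F_2$ with basis $u_0,u_1,u_2,u_3,\delta,\ve$. Define $u_j$ for all $j\in\Z/8$ by
$$u_{j+4}=u_j+\delta,$$
and put $\omega=u_0+u_1+u_2+u_3$. Let $T$ act linearly on $V$ by sending $u_j$ to $u_{j+1}$ and fixing $\delta$ and $\ve$. Then $T\omega=\omega+\delta$ and $(1+T^4)V=\{0,\delta\}$.

A \emph{colouring} is a map $\lambda$ from the sides of $P$ to $V$. For a set $F$ of sides, $\lambda(F)$ denotes the sum of their colours. We call $\lambda$ \emph{good} if
\begin{enumerate}
\item $\lambda(Ty)=T\lambda(y)$ for every side $y$, and the colours of the $c_j,p_j,q_j$ span $V$;
\item the colours of $o,d_0,d_1$ have $\ve$-coordinate $1$;
\item $\lambda(F)\ne0$ for every nonempty clique $F$.
\end{enumerate}
A good colouring defines an epimorphism $W\to V$ by $r_y\mapsto\lambda(y)$. Let $H$ be its kernel. Given a side $x\in\{p_0,q_0\}$ with $\lambda(x)\in u_0+\mathrm{span}(\delta,\ve)$, define
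$$\Gamma(\lambda,x)=\langle H,\ r_xT\rangle\subset\Gamma^6.$$

\begin{lemma}\label{lemma:free}
The group $\Gamma=\Gamma(\lambda,x)$ is a torsion-free subgroup of finite index in $\Gamma^6$, with $\Gamma\cap W=H$ and $\chi(\Gamma)=-1$.
\end{lemma}

\begin{proof}
By (1), the map $W\to V$ extends to an epimorphism
$$\Lambda:W\rtimes\langle T\rangle\to V\rtimes\langle T\rangle$$
with kernel $H$. Put $a=\Lambda(r_xT)=(\lambda(x),T)$. Then $a^4=(\omega,T^4)$ and $a^8=1$. As $\Gamma=\Lambda^{-1}\langle a\rangle$, we get $\Gamma\cap W=H$ and $[\Gamma:H]=8$. Since $[W:H]=64$, equation \eqref{eq:chi} gives $\chi(\Gamma)=-1$.

Suppose that $\Gamma$ has an element of prime order. Its image under $\Lambda$ is $1$ or $a^4$, and it fixes a point of $H^6$. After conjugation by an element of $W$, it becomes an element $\gamma=wT^k$ that fixes a point $z\in P$, where $w\in W$ and $k=0$ or $4$. Now $z$ and $T^kz$ lie in $P$ and in the same $W$-orbit, so they are equal. Hence $w$ fixes $z$. The stabilizer of $z$ in $W$ is generated by the reflections in the sides through $z$, and so $w=\prod_{y\in F}r_y$ for a clique $F$.

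If $k=0$, then $\lambda(F)=0$. So $F$ is empty by (3), and $\gamma=1$, a contradiction.

If $k=4$, then $\Lambda(\gamma)$ is a conjugate of $(\omega,T^4)$ by an element of $V$, and so $\lambda(F)\in\{\omega,\omega+\delta\}$. Also $\gamma^2=1$, and reading this in $W^{ab}=\F_2^{27}$ gives $T^4F=F$. But $T^4$ carries each of $c_j,p_j,q_j$ to a different side that is not adjacent to it. Hence $F$ is empty or consists of one of $o,d_0,d_1$. By (2), $\lambda(F)$ is zero or involves $\ve$, again a contradiction.
\end{proof}

\section{Two Families of Colourings}\label{section:4}

Table \ref{table:2} defines two colourings of type I and four of type II, according to the choice of $\lambda(d_0)$. In each case we set $\lambda(d_1)=T\lambda(d_0)$. Conditions (1) and (2) are clear, since $T^2$ fixes $\delta$, $\ve$ and $\omega$.

\begin{table}[ht]
$$\begin{array}{c|l|l}
\text{side} & \text{type I} & \text{type II}\\ \hline
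c_j & u_j & \ve+u_j+u_{j+1}\\
p_j & \ve+u_{j+2}+u_{j+3} & u_j\\
q_j & \delta+u_j & \ve+u_j\\
o & \ve & \ve+\delta\\
d_0 & \ve+\delta\ \text{ or }\ \ve+\delta+\omega & \text{any element of }\ve+\mathrm{span}(\delta,\omega)
\end{array}$$
\caption{The colourings.}
\label{table:2}
\end{table}

To check (3) we may replace a clique by its image under any power of $T$. The \emph{residue} of $u_j$, $c_j$, $p_j$ or $q_j$ will mean $j$ modulo $4$.

\begin{lemma}\label{lemma:I}
The colourings of type {\rm I} are good.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty clique with $\lambda(F)=0$, and let $E$ consist of its sides other than the $c_j$ and $q_j$. The $\ve$-coordinate shows that $|E|$ is even. The $p_j$ in $E$ lie among three consecutive ones, and $E$ contains at most one of $o,d_0,d_1$. So we may assume that $E$ is empty or is one of the following sets.
$$\begin{array}{l|l|l}
E & \lambda(E) & c_j,q_j\text{ adjacent to all of }E\\ \hline
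p_0,p_1 & u_2+u_4 & c_1,c_2,c_3,\ q_0,q_1,q_2,q_3\\
p_0,p_2 & u_2+u_3+u_4+u_5 & c_2,c_3,\ q_1,q_2,q_3,q_5,q_7\\
p_0,o & u_2+u_3 & q_0,q_1,q_2,q_3,q_5,q_7\\
p_0,p_1,p_2,o & u_2+u_5 & q_1,q_2,q_3\\
p_0,d_0 & u_2+u_3+\delta\ \text{ or }\ u_0+u_1+\delta & c_0,c_1,c_2,c_3,\ q_1,q_3,q_5,q_7
\end{array}$$
Two sides of $F-E$ with the same residue must form a pair $\{c_j,q_j\}$, which we call a \emph{twin}. Reading $\lambda(F)=0$ modulo $\delta$, we see that $F-E$ consists of one side for each residue occurring in $\lambda(E)$, together with twins of other residues. In each case below, either this is impossible or $\lambda(F)=\delta$.

Let $E=\emptyset$. Two twins in a clique, with subscripts differing by $m$, would need both $m$ and $-m$ to lie in $\{1,3,6\}$. So $F$ is a single twin, and $\lambda(F)=\delta$.

Let $E=\{p_0,p_1\}$. Residue $0$ forces $q_0\in F$, which excludes $c_2$ and $q_1$. Residue $2$ then forces $q_2\in F$, which excludes $q_3$. So there are no twins, and $\lambda(F)=u_2+u_4+u_4+u_6=\delta$.

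Let $E=\{p_0,p_2\}$. No side of residue $0$ is available.

Let $E=\{p_0,o\}$. There are no twins. We need $q_2$, which excludes $q_3$, so $F-E=\{q_2,q_7\}$ and $\lambda(F)=u_2+u_3+u_6+u_3=\delta$.

Let $E=\{p_0,p_1,p_2,o\}$. We need $q_1$ and $q_2$, which are not adjacent.

Let $E=\{p_0,d_0\}$. The only possible twins are $\{c_1,q_1\}$ and $\{c_3,q_3\}$. If $\lambda(E)=u_2+u_3+\delta$, we need $c_2$, which excludes $q_3$. We then need $c_3$ or $q_7$. Both have colour $u_3$, and either excludes the twin $\{c_1,q_1\}$, so $\lambda(F)=\delta$. If $\lambda(E)=u_0+u_1+\delta$, we need $c_0$, which excludes $q_1$ and $q_3$. We then need $c_1$ or $q_5$. Both have colour $u_1$, so again $\lambda(F)=\delta$.
\end{proof}

\begin{lemma}\label{lemma:II}
The colourings of type {\rm II} are good.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty clique with $\lambda(F)=0$. Let $\theta$ be the linear functional on $V$ with $\theta(u_j)=j$ modulo $2$, $\theta(\delta)=0$ and $\theta(\ve)=1$. Then $\theta\lambda$ is $1$ on $d_0$ and $0$ on every side adjacent to $d_0$. Hence $d_0\notin F$, and applying $T$ shows that $d_1\notin F$. Let $E$ be the set of $c_j$ in $F$.

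Suppose that $|E|\ge3$. At most two of the $p_j,q_j$ are adjacent to all of $E$, one of them adjacent to $d_0$ and the other to $d_1$. The second has $\theta\lambda=1$, so it is not in $F$, and applying $T$ excludes the first as well. Thus $F=E$. But three of the $c_j$ have a sum involving $\ve$, and four of distinct residues have sum $\delta$.

Now let $|E|\le2$. Two of the $p_j,q_j$ in $F$ with the same residue must form a pair $\{p_j,q_j\}$, again called a twin, and its colour is $\ve$.

If $E$ is empty, then $F-\{o\}$ is a union of twins. Two twins in a clique would have subscripts differing by $\pm2$, but $p_j$ is not adjacent to $q_{j+6}$. So $F$ consists of $o$, or a twin, or both, and $\lambda(F)$ is $\ve+\delta$, $\ve$ or $\delta$.

Otherwise $o\notin F$, and we may assume that $E$ is one of the following sets.
$$\begin{array}{l|l|l}
E & \lambda(E)\text{ modulo }\ve & p_j,q_j\text{ adjacent to all of }E\\ \hline
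c_0 & u_0+u_1 & p_0,p_5,p_6,p_7,\ q_0,q_2,q_5,q_7\\
c_0,c_1 & u_0+u_2 & p_0,p_6,p_7,\ q_0\\
c_0,c_2 & u_0+u_1+u_2+u_3 & p_0,p_7,\ q_2,q_7\\
c_0,c_3 & u_1+u_3+\delta & p_0,\ q_0,q_2,q_5
\end{array}$$
As before, $F-E$ consists of twins and one side for each residue occurring in $\lambda(E)$. In the first row these sides have subscripts $0$ and $5$, and in the second row $0$ and $6$. Both give $\lambda(F)\equiv\delta$ modulo $\ve$. In the third row no side has residue $1$, and in the fourth none has residue $3$.
\end{proof}

We take $x=q_0$ for the colourings of type I, and either $x=p_0$ or $x=q_0$ for those of type II. This gives two pairs $(\lambda,x)$ of type I and eight of type II.

\begin{lemma}\label{lemma:orient}
The group $\Gamma(\lambda,x)$ preserves orientation for type {\rm I}, and does not for type {\rm II}.
\end{lemma}

\begin{proof}
For type I, the functional that is $1$ on $\ve$ and on each $u_j$, and $0$ on $\delta$, takes the value $1$ on every colour. So each element of $H$ is a product of an even number of reflections. Also $\det(r_xT)=1$ by Lemma \ref{lemma:T}. For type II, the group $H$ contains $r_{c_0}r_{p_0}r_{q_1}$.
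\end{proof}

\section{The Isometry Classes of the Manifolds}\label{section:5}

Let $\Gamma=\Gamma(\lambda,x)$ and $\Gamma'=\Gamma(\lambda',x')$ be two of our ten groups, and put $H=\Gamma\cap W$ and $H'=\Gamma'\cap W$. An isometry from $H^6/\Gamma$ to $H^6/\Gamma'$ lifts to an element $g\in PO_{6,1}\R$ with $g\Gamma g^{-1}=\Gamma'$. We study such a $g$ by the familiar device of reducing an invariant lattice modulo a prime.

\begin{lemma}\label{lemma:lattice}
The element $g$ lies in $\Gamma^6$.
\end{lemma}

\begin{proof}
Consider the light-like vectors $f=y+z$, where $y$ and $z$ are distinct nonadjacent sides. They include $e_j+e_7$ for $j\le6$, and $e_1+e_2+e_3+e_4+2e_7$, so their integral span contains $2L$. Put $A_fv=\ip vff$ and $\beta=r_yr_z$. The reflection formula gives $\beta+\beta^{-1}=2-4A_f$. As $A_f^2=0$, we obtain
\begin{equation}\label{eq:A}
\beta^2+\beta^{-2}=2-16A_f,\qquad\text{with }\beta^2\in H\cap H'.
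\end{equation}

We first show that $g$ is rational. Nonproportional light-like vectors are never orthogonal, so the operators $A_f$ and $A_fA_{f'}$ span the matrix algebra $M_7(\Q)$. By \eqref{eq:A}, both $\Gamma$ and $\Gamma'$ span $M_7(\Q)$, and so $g$ normalizes it. By the Skolem--Noether theorem, $g$ is a real number $t$ times a rational matrix. Now $t^2\in\Q$ because $g$ preserves the form, and $t^7\in\Q$ because $\det g=\pm1$. Hence $t\in\Q$.

Let $n$ be the least positive integer such that $N=ng^{-1}L$ is contained in $L$. If $n=1$, then $g^{-1}L=L$ because $\det g=\pm1$, and we are done. Otherwise, let $\ell$ be a prime dividing $n$. The lattice $N$ is $\Gamma$-invariant, it is not contained in $\ell L$, and all its inner products are divisible by $\ell^2$.

Suppose that $\ell$ is odd, and let $v\in N$. By \eqref{eq:A}, $16A_fv\in N$, so $\ell$ divides $\ip{16A_fv}v=16\ip vf^2$. As this holds for all $f$, we get $v\in\ell L$, a contradiction.

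Suppose that $\ell=2$. Put $\gamma=r_xT\in\Gamma$, and note that $\gamma\equiv T$ modulo $2$. The image of $N$ in $L/2L$ is therefore a nonzero $T$-invariant subspace. As $T^8=1$, it contains a nonzero fixed vector, represented by some $v\in N$. The function $y\mapsto\ip vy$ modulo $2$ on the sides is nonzero and is constant on $T$-orbits. All coordinates of $\kappa$ are odd, so $\ip v\kappa\equiv\ip vv\equiv0$ modulo $2$. By \eqref{eq:triangle}, the function has sum zero on each of the triples
$$\{p_0,p_5,c_4\},\quad\{c_0,c_4,o\},\quad\{p_0,p_4,d_1\},\quad\{p_0,q_4,c_6\}.$$
Hence it is $0$ on $o$ and on the $c_j$ and $d_k$, and it is $1$ on the $p_j$ and $q_j$. The $T$-invariant light-like vector $f=c_0+c_4=\kappa-o$ defines the same function, so $v=f+2v'$ with $v'\in L$. Since $\ip fx=-1$, we have $\gamma f=f+2x$. Therefore
$$\ip{\gamma v}v=\ip{\gamma f}f+2\ip{\gamma f+\gamma^{-1}f}{v'}+4\ip{\gamma v'}{v'}\equiv\ip{\gamma f}f=-2\pmod4.$$
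This is a contradiction, as $v$ and $\gamma v$ lie in $N$.
\end{proof}

\begin{lemma}\label{lemma:distinct}
If $H^6/\Gamma$ and $H^6/\Gamma'$ are isometric, then $(\lambda,x)=(\lambda',x')$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:orient}, $\lambda$ and $\lambda'$ have the same type. By Lemma \ref{lemma:lattice}, $g=w\sigma$ with $w\in W$ and $\sigma\in\Sigma$. Both groups project onto $\langle T\rangle$ in $\Sigma$, so $\sigma T\sigma^{-1}=T^m$ with $m\in\{1,3,5,7\}$. Also $\sigma H\sigma^{-1}=H'$, since $H'$ is normal in $W$. Thus, for any set $F$ of sides,
\begin{equation}\label{eq:relations}
\lambda(F)=0\quad\text{if and only if}\quad\lambda'(\sigma F)=0.
\end{equation}

The symmetry $\sigma$ fixes $o$, the only side fixed by $T$. So it permutes the $c_j$, which form the only $T$-orbit of length $8$ not adjacent to $o$. After multiplying $g$ on the right by a power of $r_xT$, we may assume that $\sigma c_0=c_0$. Then $\sigma c_j=c_{mj}$, and $\sigma$ acts on the subsets $p_j,q_j$ of $\Z/8$ as multiplication by $m$. In particular, $\sigma$ has the following effect on two sets of sides, each of which has colour sum zero for the type shown.
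$$\begin{array}{l|c|ccc}
 & F & m=3 & m=5 & m=7\\ \hline
\text{type I} & c_0,q_4 & c_0,p_4 & c_0,p_1 & c_0,q_3\\
\text{type II} & c_0,p_0,q_1 & c_0,q_0,p_3 & c_0,q_7,p_2 & c_0,p_5,q_6
\end{array}$$
By Table \ref{table:2}, none of the six images has colour sum zero. So $m=1$ by \eqref{eq:relations}. Then $\sigma$ fixes all the $c_j,p_j,q_j$, hence all the sides, and $\sigma=1$.

The colourings $\lambda$ and $\lambda'$ agree on the $c_j,p_j,q_j$, whose colours span $V$, so \eqref{eq:relations} gives $\lambda=\lambda'$. Finally, $\Lambda(w)\in V$ conjugates $(\lambda(x),T)$ to $(\lambda(x'),T)$. Hence $\lambda(x)+\lambda(x')$ lies in $(1+T)V$ and does not involve $\ve$. For type II we have $\lambda(p_0)+\lambda(q_0)=\ve$, and so $x=x'$.
\end{proof}

\begin{theorem}\label{thm:main}
Among the noncompact arithmetic hyperbolic $6$-manifolds of finite volume with $\chi=-1$, at least two isometry classes are orientable and at least eight are nonorientable. Every hyperbolic $6$-manifold of finite volume with $\chi=-1$ has volume $8\pi^3/15$, and no hyperbolic $6$-manifold has smaller volume.
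\end{theorem}

\begin{proof}
By Lemmas \ref{lemma:free}, \ref{lemma:I} and \ref{lemma:II}, the ten spaces $H^6/\Gamma(\lambda,x)$ are hyperbolic manifolds with $\chi=-1$. They are finite covers of the orbifold $H^6/\Gamma^6$, so they are arithmetic, noncompact and of finite volume. By Lemma \ref{lemma:orient}, two are orientable and eight are not. By Lemma \ref{lemma:distinct}, no two are isometric. The last assertion follows from \eqref{eq:GB}, because the Euler characteristic is an integer.
\end{proof}

\section{Final Remarks}\label{section:6}

We record how Table \ref{table:2} arises from \cite{ERT}, although the proof does not depend on this. Up to a symmetry of $P$, our sides have the following numbers in Table 2 of the arXiv version of that paper:
\begin{align*}
c_0,\dots,c_7&:\ 13,10,7,17,23,24,26,22,\\
p_0,\dots,p_7&:\ 3,5,18,19,27,15,16,6,\\
q_0,\dots,q_7&:\ 2,11,4,20,9,21,12,14,\\
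o,d_0,d_1&:\ 1,25,8.
\end{align*}
The symmetry $T$ becomes the matrix $\bar A$ of \cite{ERT}, and $r_{q_0}T$ becomes the matrix $A$. After a change of basis in $V$, the colourings of type I are the side-pairing codes numbered $1$ and $2$ in Table 4 there, and those of type II are the codes numbered $5$ to $8$.

The codes numbered $3$, $4$ and $9$ are not needed. Their place in the count is taken by the second choice $x=p_0$, which doubles the number of manifolds of type II with no further checking of cliques.

\begin{thebibliography}{99}

\bibitem{Chiswell} I. M. Chiswell, \emph{The Euler characteristic of graph products and of Coxeter groups}, in: Discrete Groups and Geometry, London Math. Soc. Lecture Note Ser. 173, Cambridge Univ. Press, 1992, 36--46.

\bibitem{Coxeter} H. S. M. Coxeter, \emph{The polytope $2_{21}$, whose twenty-seven vertices correspond to the lines on the general cubic surface}, Amer. J. Math. 62 (1940), 457--486.

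\bibitem{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{EH} B. Everitt and R. B. Howlett, \emph{Weyl groups, lattices and geometric manifolds}, Geom. Dedicata 142 (2009); arXiv:0802.2981.

\bibitem{ERT05} B. Everitt, J. G. Ratcliffe and S. T. Tschantz, \emph{The smallest hyperbolic $6$-manifolds}, Electron. Res. Announc. Amer. Math. Soc. 11 (2005), 40--46.

\bibitem{ERT} B. Everitt, J. G. Ratcliffe and S. T. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. 354 (2012), 871--905; arXiv:1009.3231.

\bibitem{FKS} L. Ferrari, A. Kolpakov and L. Slavich, \emph{Cusps of hyperbolic $4$-manifolds and rational homology spheres}, arXiv:2009.09995.

\bibitem{GMM} D. Gabai, R. Meyerhoff and P. Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. 22 (2009), 1157--1215.

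\bibitem{KS} A. Kolpakov and L. Slavich, \emph{Hyperbolic four-manifolds, colourings and mutations}, arXiv:1507.02747.

\bibitem{Lobell} F. L\"obell, \emph{Beispiele geschlossener dreidimensionaler Clifford--Kleinscher R\"aume negativer Kr\"ummung}, Ber. S\"achs. Akad. Wiss. Leipzig 83 (1931), 167--174.

\bibitem{PV} L. Potyagailo and E. Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. 80 (2005), 63--73.

\bibitem{Ratcliffe} J. G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Graduate Texts in Math. 149, Springer, 2006.

\bibitem{RT} J. G. Ratcliffe and S. T. Tschantz, \emph{The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. 9 (2000), 101--125.

\bibitem{Vesnin} A. Yu. Vesnin, \emph{Three-dimensional hyperbolic manifolds of L\"obell type}, Siberian Math. J. 28 (1987), 731--734.

\bibitem{Vinberg} \`E. B. Vinberg, \emph{On groups of unit elements of certain quadratic forms}, Math. USSR Sbornik 16 (1972), 17--35.

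\end{thebibliography}

\end{document}
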